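\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notational Conventions}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Steklov spectrum of convex polygonal domains: determination of triangles and quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two Steklov isospectral convex polygons with at most four vertices are congruent, with no genericity assumption on their angles or edge lengths. We also determine, within the class of all convex polygons, the regular polygons and an explicit open family of $n$-gons. Earlier results rest on the characteristic polynomial, which can be constant along continuous families of quadrilaterals. We supplement it with the leading non-local corrections to the quasi-eigenvalues and with the sum of a strictly convex function of the angles.
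\end{abstract}
\maketitle

\section{Introduction}

Polygons are a natural first test for an inverse spectral problem, since finitely many parameters describe them. For the Dirichlet Laplacian, Durso \cite{Du} proved that isospectral triangles are congruent; Grieser and Maronna \cite{GM} later gave a proof based on a convex function of the angles.

We study the corresponding question for the Steklov problem
\[\Delta u=0\text{ in }\Om,\qquad \pa_nu=\sigma u\text{ on }\pa\Om .\]
Its eigenvalues $0=\sigma_1<\sigma_2\le\cdots$ are those of the Dirichlet-to-Neumann operator $\Lambda$. Convexity alone does not give uniqueness: Hu, Shi and Tang \cite{HST} have constructed non-congruent isospectral strictly convex domains with analytic boundary.

For a convex polygon, Levitin, Parnovski, Polterovich and Sher \cite{LPPS} showed that the eigenvalues approach the roots of a trigonometric polynomial, the \emph{characteristic polynomial}. With Krymski \cite{KLPPS}, they showed that it is a spectral invariant. Galkowski, Malagutti and Wang \cite{GMW} improved the error in this approximation to $O(\sigma^{-2\pi/\al_{\max}+\eps})$. Galkowski and Wang \cite{GW} showed, for certain curvilinear domains, that non-local information enters at the order $\sigma^{-2\pi/\al_{\max}}$.

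The work closest to ours is that of Dryden, Gordon, Moreno, Rowlett and Villegas-Blas \cite{DG1,DG2}. They prove that isospectral sets of triangles are finite and that almost every triangle is determined among triangles \cite[Theorem 3.2]{DG2}. They also determine rectangles, and obtain partial results for parallelograms and kites. Their main tool is the characteristic polynomial, which cannot give uniqueness in general. For example, it is the same for all parallelograms of perimeter one with an angle $\pi/3$.

\subsection{Overview of our results}

\subsubsection{Triangles and quadrilaterals}
We remove the exceptional cases from \cite[Theorem 3.2]{DG2} and extend that theorem to every convex quadrilateral.

\begin{thm}\label{main}
Two Steklov isospectral convex polygons, each with at most four vertices, are congruent.
\end{thm}

\subsubsection{Higher $n$-gons}
The next theorem puts no bound on the number of vertices of the second polygon.

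\begin{thm}\label{higher}
Each of the following is determined up to congruence by its Steklov spectrum among all convex polygons:
\begin{enumerate}
\item[(a)] every regular polygon;
\item[(b)] every convex polygon with pairwise distinct angles, at most one of which is less than $2\pi/3$.
\end{enumerate}
\end{thm}

Part (a) extends \cite[Theorem 5.3]{DG2}, which compares regular polygons with one another. For extremal properties of regular polygons among polygons with a bounded number of sides, see \cite{CZ}.

We do not prove that every convex polygon is determined among all convex polygons (Conjecture~\ref{conj}). In particular, Theorem~\ref{main} does not compare a quadrilateral with a polygon having five or more vertices.

\subsection{Plan of the paper}
Section~\ref{s:prelim} recalls the characteristic polynomial, and Section~\ref{s:wedge} treats the model problem in a wedge. Sections~\ref{s:corr} and~\ref{s:sum} establish the additional invariants. We prove Theorem~\ref{main} in Section~\ref{s:quad} and Theorem~\ref{higher} in Section~\ref{s:higher}.

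\section{Preliminaries}\label{s:prelim}

\begin{nota}
All polygons are convex, with angles in $(0,\pi)$. The perimeter is a spectral invariant, and we normalize it to be one. The vertex $v_j$, with angle $\al_j$, lies between the edges $\ell_j$ and $\ell_{j+1}$. Indices are taken modulo $n$, and $\ell_j$ also denotes the length of the edge. Primes refer to a second polygon. Set
\[\mu_j=\pi/\al_j,\qquad c_j=\cos(\pi\mu_j/2),\qquad s_j=\sin(\pi\mu_j/2),\qquad \chi_j^\pm=\tfrac\pi4(1\mp\mu_j).\]
As in \cite{DG2}, an angle or vertex is \emph{odd} or \emph{even} if $\mu_j$ is an odd or even integer, that is, if $c_j=0$ or $s_j=0$. Note that $c_j<0$ when $\al_j>\pi/3$. As a function of the angle, $|c_j|$ is strictly increasing on $(\pi/3,\pi/2]$ and strictly decreasing on $[\pi/2,\pi)$.
\end{nota}

Write $y^t=e^{i\sigma t}$ and $x^t=y^{2t}$. For a set $I$ of edges, let $\ell(I)$ be its total length. Let $c(I)$ be the product of the $c_j$ over the vertices incident to exactly one edge of $I$. The characteristic polynomial is $E/(2y)$, where
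\[E=\sum_Ic(I)\,x^{\ell(I)}-2y\prod_js_j .\]
Let $\nu_1\le\nu_2\le\cdots$ be the non-negative roots $\sigma$ of $E$, with multiplicity, zero being counted with half its multiplicity.

\begin{thm}[{\cite[Theorem 1.4]{LPPS}, \cite[Theorem 1.16]{KLPPS}}]\label{known}
We have $\sigma_m-\nu_m\to0$, and $E$ is a Steklov spectral invariant.
\end{thm}

\subsection{Modes and walks}
A \emph{mode} of frequency $\nu>0$ is a real function $g$ on $\pa\Om$ that, for each $j$, equals
\[p_j\cos(\nu r-\chi_j^+)\pm q_j\cos(\nu r-\chi_j^-)\]
on the two edges at $v_j$. Here $r$ is the distance to $v_j$, and the upper sign is used on $\ell_{j+1}$. Let $\mathbf a\in\mathbb C^{2n}$ list the coefficients of $e^{i\nu r}$. The condition on $g$ reads $\mathbf a=\mathsf S\mathsf U(\nu)\mathbf a$. The matrix $\mathsf U(\sigma)$ moves each amplitude to the other end of its edge and multiplies it by $y^{\ell_j}$, and $\mathsf S$ is block diagonal, with blocks
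\[\begin{pmatrix}\mathsf r_j&\mathsf t_j\\ \mathsf t_j&\mathsf r_j\end{pmatrix},\qquad \mathsf r_j=-ic_j,\quad \mathsf t_j=s_j .\]
Modes thus correspond to eigenfunctions of a self-adjoint first-order operator on the directed edges, the basic Steklov Dirac operator of \cite{GMW}.

Expand $\det(1-\mathsf S\mathsf U)$ over disjoint cycles of directed edges. A cycle either runs along an arc and back, or makes one full turn. For arbitrary $\mathsf r_j,\mathsf t_j$ this gives
\begin{equation}\label{det}
\det(1-\mathsf S\mathsf U)=\sum_Ix^{\ell(I)}\prod_{v_j\in\pa I}(i\mathsf r_j)\prod_{v_j\in\operatorname{int}I}(\mathsf t_j^2-\mathsf r_j^2)-2y\prod_j\mathsf t_j ,
\end{equation}
which equals $E$ for the values above. The eigenphases of the unitary matrix $\mathsf S\mathsf U(\sigma)$ increase at a positive rate. Hence the frequencies of modes are the positive $\nu_m$, with the correct multiplicities. We fix corresponding orthonormal modes $g_m$. Orthonormality means that the part of $g_mg_{m'}$ of frequency $\nu_m-\nu_{m'}$ has integral $\delta_{mm'}$ over $\pa\Om$.

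A \emph{walk} traverses one or more edges consecutively. At each intermediate visit to a vertex $v_l$, its weight is multiplied by $s_l$ if it continues and by $-ic_l$ if it turns back. Set
\[T_{jk}=T_{kj}=\sum_{\text{walks from $v_j$ to $v_k$}}(\text{weight})\,y^{\text{length}} .\]
Define $\widetilde T_{jk}$ in the same way, with an extra factor $-1$ for walks arriving along $\ell_k$. We regard these as formal series; $\Re T_{jk}$ is obtained by taking real parts of the coefficients.

Poisson summation in the eigenphases, as in \cite{KS}, gives $2\pi\sum_m\mathbf a_m\mathbf a_m^*\,\delta(\sigma-\nu_m)=\sum_{l\in\mathbb Z}(\mathsf S\mathsf U(\sigma))^l$ on $\sigma>0$. The $j$th block of $\mathsf S$ has eigenvalues $e^{-2i\chi_j^\pm}$ on the vectors $(1,\pm1)$. Therefore, with c.c.\ denoting the complex conjugate function of $\sigma$,
\begin{equation}\label{poisson}
\begin{aligned}
2\pi\sum_m(p_jp_k)(g_m)\,\delta(\sigma-\nu_m)&=2\delta_{jk}+\big(e^{-i(\chi_j^++\chi_k^+)}T_{jk}+\text{c.c.}\big),\\
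2\pi\sum_m(p_jq_k)(g_m)\,\delta(\sigma-\nu_m)&=e^{-i(\chi_j^++\chi_k^-)}\widetilde T_{jk}+\text{c.c.}
\end{aligned}
\end{equation}

\subsection{Cauchy's lemma}
Identify the boundaries of two polygons by arclength, and assign the angle $\pi$ to points that are not vertices. The polygons \emph{disagree} at a point if their angles there differ.

\begin{lemma}[Cauchy; see {\cite[\S3.1]{Al}}]\label{cauchy}
If the polygons are not congruent, then the difference of their angles changes sign at least four times around the boundary.
\end{lemma}

\section{The wedge}\label{s:wedge}

Let $W=\{|\theta|<\al/2\}$, where $0<\al<\pi$. Put $\mu=\pi/\al$, $\chi^\pm=\frac\pi4(1\mp\mu)$, and
\[e_m=r^{m\mu}\sin\big(|m|\mu(\al/2-\theta)\big),\qquad m\in\mathbb Z\setminus\{0\}.\]
The functions constructed below are the sloping beach solutions of Peters \cite{Pe}, which were used in \cite{LPPS}. Their study by Mellin transforms is classical; see \cite{Eh} and its references. We need precise information about them, so we give a derivation. Define
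\[X(z)=e^{L(z)},\qquad L(z)=-\int_0^\infty b(t)\frac{\sinh((2z-1)t)}{2t\sinh t}\,dt,\qquad b(t)=\tanh\mu t-\tanh t,\]
for $-1<\Re z<2$. Set $M^\pm=M_0^\pm X^{\pm1}$, where
\[M_0^+(z)=\Gamma(z)\cos(\pi z/2),\qquad M_0^-(z)=\Gamma(z)\sin(\pi z/2)\]
are the Mellin transforms of $\Phi_0^+=\cos$ and $\Phi_0^-=\sin$.

\begin{prop}\label{wedge}
There are bounded harmonic functions $\Phi^+,\Phi^-\in H^1_{\rm loc}(\overline W)$, respectively even and odd in $\theta$, with $\pa_n\Phi^\pm=\Phi^\pm$ and with the following properties. Put $\gamma^+=2M^+(\mu)/\al$ and $\gamma^-=2M^-(2\mu)/\al$.
\begin{enumerate}
\item[(a)] The trace $\Phi^\pm(r)$ on $\theta=\al/2$ has Mellin transform $M^\pm$. The function $M^-$ is holomorphic for $0<\Re z<2\mu+1$. In $0<\Re z<\mu+2$, the only possible pole of $M^+$ is a simple one at $\mu+1$, with residue a multiple of $\gamma^+$.
\item[(b)] Let $\omega^\pm=\Re\exp(ire^{i(\al/2-\theta)}-i\chi^\pm)$. Then $\Phi^\pm=\omega^\pm(r,\theta)\pm\omega^\pm(r,-\theta)+R^\pm$, where, as $r\to\infty$,
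\[R^+=\gamma^+\big(e_{-1}+{\rm const}\cdot r^{-\mu-1}\cos(\mu+1)\theta\big)+O(r^{-\mu-2+\eps}),\qquad R^-=\gamma^-e_{-2}+O(r^{-2\mu-1+\eps}).\]
These expansions may be differentiated.
\item[(c)] If $\al$ is obtuse, then $\gamma^+\gamma^-\ne0$. If $\mu$ is an integer, then $\gamma^+=0$.
\item[(d)] For $-\frac12<\tau<0$,
\[\int_0^\infty r^\tau\big(\Phi^\pm(r)^2-\Phi_0^\pm(r)^2\big)dr=\frac14\int_{\mathbb R}\frac{M_0^\pm(z+\tau)}{M_0^\pm(z)}\Big[\Big(\frac{X(z+\tau)}{X(z)}\Big)^{\pm1}-1\Big]d\xi,\qquad z=\tfrac12+i\xi .\]
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $X(z)X(1-z)=1$. Expanding $\tanh$ in exponentials, and using Frullani's integral and the product formula for $\tan$, we find
\[\frac{X(z+1)}{X(z)}=\exp\Big(-\int_0^\infty b(t)\cosh(2zt)\frac{dt}t\Big)=\frac{\tan(\al z/2)}{\tan(\pi z/2)} .\]
Hence
\begin{equation}\label{rec}
M^+(z+1)=-z\tan(\al z/2)M^+(z),\qquad M^-(z+1)=z\cot(\al z/2)M^-(z).
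\end{equation}
In $0<\Re z<2$ both functions are holomorphic, and their only zero is $M^+(1)=0$. This gives (c) and the assertions about poles in (a).

Write $L$ as a principal value integral over $\mathbb R$ and shift the contour. This shows that $L(z)\to\mp i\pi(\mu-1)/4$ exponentially fast as $\Im z\to\pm\infty$. Thus $M^\pm$ differs from the Mellin transform $\Gamma(z)\cos(\pi z/2-\chi^\pm)$ of $\cos(r-\chi^\pm)$ by a function that decays exponentially in vertical strips. It follows that
\[\widehat R^\pm(z)=M^\pm(z)-\Gamma(z)\big[\cos(\pi z/2-\chi^\pm)\pm\cos((\pi/2-\al)z-\chi^\pm)\big]\]
also decays exponentially. Define
\[R^+=\frac1{2\pi i}\int_{\Re z=1/2}\widehat R^+(z)\,r^{-z}\frac{\cos z\theta}{\cos(\al z/2)}\,dz .\]
Define $R^-$ likewise, with $\widehat R^-$ and sines in place of $\widehat R^+$ and cosines, and define $\Phi^\pm$ by the formula in (b).

On $\theta=\al/2$, the wave $\omega^\pm$ satisfies the boundary condition. The trace of $u=\Phi^\pm-\omega^\pm$ has Mellin transform $\widehat u(z)=M^\pm(z)-\Gamma(z)\cos(\pi z/2-\chi^\pm)$. By \eqref{rec}, the trace of $\pa_\theta u$ has transform $\widehat u(z+1)$. So $\pa_\theta u=ru$, as required.

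Shifting the contour to the left gives $\Phi^\pm={\rm const}+O(r^{1/2})$ and $\nabla\Phi^\pm=O(r^{-1/2})$ at the vertex. Shifting it to the right gives (b), since $\widehat R^+(\mu)=M^+(\mu)$ and $\widehat R^-(2\mu)=M^-(2\mu)$.

For (d), drop the sign $\pm$, and let $C=\cos(r-\chi)$ have Mellin transform $\widehat C$. Parseval's formula for $(\Phi-C)(\Phi+C)$ gives
\[\int_0^\infty r^\tau(\Phi^2-C^2)\,dr=\frac1{2\pi}\int_{\mathbb R}\big[M(z+\tau)M(1-z)-\widehat C(z+\tau)\widehat C(1-z)\big]d\xi .\]
The same formula holds with $(C,\Phi_0)$ in place of $(\Phi,C)$. This follows by direct calculation from the identity $\frac1{2\pi}\int\Gamma(z+\tau)\Gamma(1-z)\,d\xi=2^{-1-\tau}\Gamma(1+\tau)$. Add the two formulas and use $M_0(z)M_0(1-z)=\pi/2$.
\end{proof}

\section{Beyond the characteristic polynomial}\label{s:corr}

Attach the objects of Section~\ref{s:wedge} to each vertex $v_j$, with $\theta=\al_j/2$ on $\ell_{j+1}$. By convexity, the wedge at $v_j$ contains $\Om$. For $m=1,2$, let $D_j^m$ be the harmonic function on $\Om$ that vanishes on $\pa\Om\setminus\{v_j\}$ and differs from $e_{j,-m}$ by a bounded function. Near $v_k$,
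\[D_j^m=\delta_{jk}e_{k,-m}+\sum_{l\ge1}K_{jk}^{ml}e_{k,l}.\]
Green's formula gives $lK_{jk}^{ml}=mK_{kj}^{lm}$. Write $K_{jk}=K_{jk}^{11}$ and $H_{jk}=K_{jk}^{12}$. Since $0<D_j^1<e_{j,-1}$ in $\Om$, the maximum principle gives
\begin{equation}\label{signs}
K_{jj}<0,\qquad K_{jk}>0\quad(j\ne k).
\end{equation}

\begin{thm}\label{expansion}
Let $1<\mu<2$ and $\mu\le\min_j\mu_j$. There are real constants $C_{jk}$ and $\delta>0$ with the following property. For a mode $g$ of frequency $\nu$, set
\[\Theta(g)=-\pi\sum_{j,k}\nu^{-\mu_j-\mu_k}\gamma_j^+\gamma_k^+\Big(K_{jk}+\frac{C_{jk}}\nu\Big)p_jp_k-4\pi\sum_{j,k}\nu^{-\mu_j-2\mu_k}\gamma_j^+\gamma_k^-H_{jk}\,p_jq_k .\]
Then, for $\eta\in C_c^\infty(0,\infty)$ and $t\ge0$,
\[\sum_m\eta(\nu_m/\lambda)\,e^{-it\nu_m}\big(\sigma_m-\nu_m-\Theta(g_m)\big)=O(\lambda^{1-3\mu-\delta})\qquad(\lambda\to\infty).\]
\end{thm}

\begin{proof}
\emph{Step 1: quasimodes.} As in \cite{LPPS}, we glue wedge solutions. Fix a smooth partition of unity $\zeta_j$ on $\pa\Om$, with $\zeta_j$ supported in the interior of $\ell_j\cup\ell_{j+1}$. For a normalized mode $g$, put
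\[\Phi_j=p_j\Phi_j^+(\nu\,\cdot)+q_j\Phi_j^-(\nu\,\cdot)=\omega_j+\omega_{j+1}+R_j,\qquad \phi=\sum_j\zeta_j\Phi_j|_{\pa\Om},\qquad f=(\Lambda-\nu)\phi .\]
Here $\omega_j$ is the harmonic wave that equals $g$ on $\ell_j$ and decays exponentially away from that edge. With $\mathcal H$ denoting harmonic extension,
\[\mathcal H\phi=\sum_j(\omega_j+R_j)-\mathcal H\sum_j\big[(1-\zeta_j)R_j+(1-\zeta_{j-1}-\zeta_j)\omega_j\big].\]
The terms $(1-\zeta_{j-1}-\zeta_j)\omega_j$ are exponentially small. By Proposition~\ref{wedge}(b) and the maximum principle, $U_k=\mathcal H\phi-\Phi_k$ satisfies, near $\operatorname{supp}\zeta_k$,
\begin{equation}\label{Uk}
U_k=\sum_j\gamma_j^+p_j\nu^{-\mu_j}\Big(D_j^1-\delta_{jk}e_{k,-1}+\frac{Y_{jk}}\nu\Big)+\sum_j\gamma_j^-q_j\nu^{-2\mu_j}\big(D_j^2-\delta_{jk}e_{k,-2}\big)+O(\nu^{-\mu-2+\eps}),
\end{equation}
where the $Y_{jk}$ do not depend on $g$.

Every term here, including the remainder, is bounded and harmonic, and vanishes on the edges near $v_k$. Each therefore has a convergent expansion in the $e_{k,l}$, $l\ge1$. The estimate holds for these expansions and, by Schauder estimates, for all derivatives away from the vertices. Write $U_k=\sum_lb_{k,l}e_{k,l}$.

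On $\operatorname{supp}\zeta_k$ we have $f=(\pa_n-\nu)U_k$. Near $v_k$ this is $-\sum_l(\pm1)^{l-1}l\mu_kb_{k,l}r^{l\mu_k-1}$. Hence, for $\frac12<\tau<\min(1,\mu-\frac12)$,
\begin{equation}\label{f}
f=\sum_j\gamma_j^+p_j\nu^{-\mu_j}f_j+O(\nu^{-\mu-1+\eps})\quad\text{in }H^\tau(\pa\Om),
\end{equation}
with fixed functions $f_j$. We fix such a $\tau$ with $2\tau>\mu$.

\emph{Step 2: the pairing $\langle f,\phi\rangle$.} Let $F_k^\pm(r)$ be the sum and difference of the values of $\zeta_kf$ on the two edges at $v_k$. Then
\[\langle f,\phi\rangle=\sum_k\Big(p_k\int_0^\infty F_k^+\Phi_k^+(\nu r)\,dr+q_k\int_0^\infty F_k^-\Phi_k^-(\nu r)\,dr\Big).\]
Each integral equals $\frac1{2\pi i}\int_{\Re z=1/2}\widehat F_k^\pm(1-z)M_k^\pm(z)\nu^{-z}dz$. The function $\widehat F_k^\pm(1-z)$ decays rapidly in vertical strips. It has poles only at the points $l\mu_k$, with $l$ odd for $F_k^+$ and even for $F_k^-$.

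Shift the contour to $\Re z=\mu+2-\eps$. The poles at $\mu_k$ and $2\mu_k$ contribute
\[-\pi b_{k,1}\gamma_k^+p_k\nu^{-\mu_k}-2\pi b_{k,2}\gamma_k^-q_k\nu^{-2\mu_k}.\]
The pole of $M_k^+$ at $\mu_k+1$ contributes terms of the form $C_{jk}$ in $\Theta$. (Terms whose poles lie beyond the new contour can be absorbed in the error.) Insert the $b_{k,l}$ from \eqref{Uk} and use $K^{21}_{kj}=2H_{jk}$. We find that $\langle f,\phi\rangle$ has the form of $\Theta(g)$, up to $O(\nu^{-3\mu-\delta})$, because $\min(2\mu+2,4\mu)>3\mu$. The same calculation gives $\langle f_m,\phi_{m'}\rangle=O(\nu^{-2\mu})$ for the quasimodes of any two modes with frequencies $\nu+O(1)$.

\emph{Step 3: almost orthogonality.} For two such modes, we claim that
\begin{equation}\label{gram}
\langle\phi_m,\phi_{m'}\rangle=\delta_{mm'}+O(\nu^{-2}).
\end{equation}
Subtract from $\phi_m\phi_{m'}$ the part of $g_mg_{m'}$ of frequency $\nu_m-\nu_{m'}$. Away from the vertices, the smoothly localized integral of the difference is $O(\nu^{-\mu-1})$. Near a vertex, the products of $\Phi^+$ with $\Phi^-$ cancel between the two edges. Each remaining product contributes a bounded multiple of $\nu^{-1}\big(I(\nu_{m'}/\nu_m)+O(\nu^{-\mu})\big)$, where, in the notation of the proof of Proposition~\ref{wedge}(d),
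\[I(\vartheta)=\frac{\sin2\chi}{2(1+\vartheta)}+\int_0^\infty\big(\Phi(r)\Phi(\vartheta r)-C(r)C(\vartheta r)\big)dr .\]
Since $\Phi-C$ and $r\pa_r(\Phi-C)$ are $O((1+r)^{-\mu-1})$, the function $I$ is Lipschitz near $1$. Letting the exponent tend to $0$ in Proposition~\ref{wedge}(d) gives $I(1)=0$. This proves \eqref{gram}.

\emph{Step 4: eigenvalues.} The number of $\nu_m$ in a unit interval is bounded. We can therefore group them into clusters of bounded size and diameter, separated by a fixed gap. Consider a cluster near a large number $\nu$, and let $\Pi$ be the spectral projection of $\Lambda$ for the corresponding $\sigma_m$. By Theorem~\ref{known}, the other eigenvalues stay a fixed distance from the cluster. Hence
\[(1-\Pi)\phi_m=(\Lambda-\nu_m)^{-1}(1-\Pi)f_m=O(\nu^{-\mu}).\]
By \eqref{gram}, the $\Pi\phi_m$ form a basis of the range of $\Pi$. In this basis, $\Lambda$ has matrix $\operatorname{diag}(\nu_m)+B+O(\nu^{-2}\|B\|)$, where
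\[B_{m'm}=\langle f_m,\phi_{m'}\rangle-\big\langle f_m,(\Lambda-\nu_{m'})^{-1}(1-\Pi)f_{m'}\big\rangle .\]

The operator $\Lambda:H^1(\pa\Om)\to L^2$ is bounded \cite{JK}, so $H^\tau\subset\operatorname{Dom}\Lambda^\tau$ by interpolation. On the spectrum of $\Lambda$, the multiplier $(\Lambda-\nu_{m'})^{-1}(1-\Pi)+\nu_{m'}^{-1}$ is $O(((1+\sigma)/\nu)^{2\tau})$. The second inner product in $B_{m'm}$ is thus $-\nu_{m'}^{-1}\langle f_m,f_{m'}\rangle+O(\nu^{-2\mu-2\tau})$. By \eqref{f}, its main term only changes the constants $C_{jk}$. We conclude that
\[B=O(\nu^{-2\mu}),\qquad \sigma_m-\nu_m=O(\nu^{-2\mu}),\qquad B_{mm}=\Theta(g_m)+O(\nu^{-3\mu-\delta}).\]

Let $G$ be holomorphic and bounded in a fixed complex neighborhood of the cluster. Expanding the trace of $G$ applied to this matrix gives
\[\sum_{\rm cluster}G'(\nu_m)\big(\sigma_m-\nu_m-\Theta(g_m)\big)=O(\nu^{-3\mu-\delta}).\]
Take $G'(\sigma)$ to be $e^{-it\sigma}$ times a Taylor polynomial of $\eta(\sigma/\lambda)$ of high degree, and sum over the $O(\lambda)$ clusters.
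\end{proof}

\begin{cor}\label{inv}
Suppose that $\Om$ has an obtuse angle, and let $\mu=\min\mu_j$. Let $\Om'$ be an isospectral polygon.
\begin{enumerate}
\item[(a)] The largest angles of $\Om$ and $\Om'$ are equal.
\item[(b)] For each $\kappa<2\mu+1$, the two polygons have the same number and the same series
\[\sum_{2\mu_j=\kappa}(\gamma_j^+)^2K_{jj},\qquad \sum_{\mu_j+\mu_k=\kappa}\gamma_j^+\gamma_k^+K_{jk}T_{jk}.\]
\item[(c)] The coefficient of $\nu^{-3\mu}$ in $\Theta$ is a quadratic form in the $p_j$ and $q_j$. The trigonometric series that \eqref{poisson} assigns to it is the same for both polygons.
\end{enumerate}
\end{cor}

\begin{proof}
The sums $\sum\eta(\nu_m/\lambda)e^{-it\nu_m}(\sigma_m-\nu_m)$ are spectral invariants. By Theorem~\ref{expansion} and \eqref{poisson}, they have expansions in powers $\lambda^{1-\kappa}$, $\kappa\le3\mu$. The coefficient of $\lambda^{1-\kappa}$ is $\frac1{2\pi}\int\eta(\sigma)\sigma^{-\kappa}d\sigma$ times the coefficient of $y^t$ in the series assigned to the $\nu^{-\kappa}$ term of $\Theta$.

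For $t=0$, the coefficient of $\lambda^{1-2\mu}$ is non-zero for $\Om$, by \eqref{signs} and Proposition~\ref{wedge}(c). If the largest angle of $\Om'$ were smaller, Theorem~\ref{expansion} would make the same sum $o(\lambda^{1-2\mu})$. By symmetry, this proves (a). Comparing coefficients gives (b) and (c); note that $\chi_j^++\chi_k^+$ depends only on $\mu_j+\mu_k$.
\end{proof}

\section{A convex function of the angles}\label{s:sum}

For $0<\al\le\pi$, set
\[\mathfrak g(\al)=\int_0^\infty\frac{\tanh^2(\pi t/\al)-\tanh^2t}{\sinh^2t}\,dt,\qquad \ff(\al)=\int_\al^\pi\frac{\mathfrak g(\beta)}{4\beta}\,d\beta .\]
Since $\mathfrak g$ is non-negative and strictly decreasing, $\ff$ is strictly convex. Also $\ff(\pi)=0$.

\begin{thm}\label{anglesum}
Isospectral polygons have the same value of $\sum_j\ff(\al_j)$.
\end{thm}

The proof is a conformal variation of Polyakov type. Logarithmic conformal factors were used to vary an angle for the Laplacian in \cite{AR}.

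\begin{proof}
Put
\[\psi(\sigma)=\frac2{(1+\sigma)(2+\sigma)},\qquad F(\sigma)=\log\frac{(1+\sigma)^2}{\sigma(2+\sigma)},\qquad k_0=\frac1\pi\int_0^\infty\psi,\]
so that $-\sigma F'=\psi$. For a polygon of any perimeter and $h\ge1$, consider the spectral invariant
\[\mathcal I_h=\sum_{m\ge2}F(\sigma_m/h)+\log(h|\pa\Om|)-k_0h|\pa\Om| .\]
For any two polygons, we show that the difference of the values of $\mathcal I_h$ tends to the difference of the sums $\sum\ff(\al_j)$ as $h\to\infty$.

\emph{Step 1: variation.} Let $\rho_0,\rho_1$ be the boundary speeds of Schwarz--Christoffel maps from the disk onto the two polygons. For $0<\epsilon<1$, the weight $\rho_0^{1-\epsilon}\rho_1^\epsilon$ is the boundary speed of such a map onto a convex polygon $\Om_\epsilon$. Its prevertices are fixed and its angles are affine in $\epsilon$. Angles and edge lengths are bounded below, and all the constants below are uniform in $\epsilon$. At distance $r$ from $v_j$,
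\[\varphi:=\log(\rho_1/\rho_0)=(\dot\al_j/\al_j)\log r+\text{(a bounded continuous function)} .\]

Analytic perturbation theory gives $\dot\sigma_m=-\sigma_m\int\varphi u_m^2$, where the $u_m$ are orthonormal eigenfunctions on $\pa\Om_\epsilon$. The embedding $H^{1/4}\subset L^4$ gives $\int|\varphi|u_m^2\le C(1+\sigma_m)^{1/2}$, so we may differentiate term by term:
\begin{equation}\label{var}
\dot{\mathcal I}_h=\int_{\pa\Om_\epsilon}\varphi\,(k_h-k_0h),\qquad k_h=\sum_{m\ge1}\psi(\sigma_m/h)u_m^2 .
\end{equation}

\emph{Step 2: localization.} Define
\[k^\al(r)=\frac1\pi\int_0^\infty\psi(\sigma)\big(\Phi^+(\sigma r)^2+\Phi^-(\sigma r)^2\big)d\sigma .\]
We claim that, on the two half-edges at $v_j$,
\begin{equation}\label{loc}
|k_h-hk^{\al_j}(hr)|\le C/h,\qquad |k^{\al_j}(r)-k_0|\le C(1+r)^{-2}.
\end{equation}

Let $g$ be smooth, supported in these half-edges away from $v_j$. Let $u$ be the harmonic function on $\Om_\epsilon$ with $(\pa_n+h)u=g$. Since $|M^\pm|^2=\pi/2$ on $\Re z=\frac12$, the transforms with kernels $\sqrt{2/\pi}\,\Phi^\pm(\sigma r)$ are unitary involutions of $L^2(0,\infty)$. Hence
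\[w=\frac1\pi\sum_\pm\int_0^\infty\frac{\langle g,\Phi^\pm(\sigma\,\cdot)\rangle}{\sigma+h}\,\Phi^\pm(\sigma\,\cdot)\,d\sigma\]
solves the same problem in the wedge and tends to zero at infinity.

In both domains, the maximum principle bounds the solution operator by $1/h$ on $L^\infty$ of the boundary. By symmetry the same bound holds on $L^1$. The Poisson kernel of a convex domain is at most $1/(\pi\cdot\text{distance})$. So $u$ and $w$ have $L^1$ norm at most $C\|g\|_1/h$ on bounded sets. Away from the half-edges, $|u|$ and $|w|$ are Neumann subsolutions. Local boundedness and Caccioppoli's inequality then give the same bound in $H^1$ there.

Let $\zeta$ be a cutoff that equals one near the half-edges and is supported where the two domains coincide. Green's formula gives
\[|\langle u-w,g\rangle|=\Big|\int(w\nabla u-u\nabla w)\cdot\nabla\zeta\Big|\le C\|g\|_1^2/h^2 .\]
Now use $\psi(\sigma/h)=2h[(\sigma+h)^{-1}-(\sigma+2h)^{-1}]$ and let $g$ tend to a point mass. This proves the first estimate in \eqref{loc} almost everywhere. For $r\ge1$, the second follows by comparing the wedge with a half-plane in the same way, at distance one from the vertex and with $h=r$. For $r\le1$ it follows from the boundedness of $\Phi^\pm$.

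\emph{Step 3: the corner contribution.} Add the two formulas in Proposition~\ref{wedge}(d) and expand at $\tau=0$. The terms of first order cancel, and the sum is
\[\mathcal N(\tau)=\frac{\tau^2}4\int_{\mathbb R}\Big(L'(z)^2-\frac{\pi L'(z)}{\cosh\pi\xi}\Big)d\xi+O(\tau^3).\]
Here
\[L'(\tfrac12+i\xi)=-\int_0^\infty\frac{b(t)\cos2\xi t}{\sinh t}\,dt,\qquad \frac\pi{\cosh\pi\xi}=2\int_0^\infty\frac{\cos2\xi t}{\cosh t}\,dt .\]
Plancherel's theorem gives $\mathcal N(\tau)=\frac\pi8\mathfrak g(\al)\tau^2+O(\tau^3)$.

For small $\tau<0$, the integrals in Proposition~\ref{wedge}(d) have bounded partial integrals, so we may interchange integrations:
\[\int_0^\infty r^\tau(k^\al-k_0)\,dr=\frac{\mathcal N(\tau)}\pi\int_0^\infty\psi(\sigma)\sigma^{-1-\tau}d\sigma=-\frac{\mathfrak g(\al)}8\tau+O(\tau^2).\]
Thus $\int(k^\al-k_0)\,dr=0$ and $\int(k^\al-k_0)\log r\,dr=-\mathfrak g(\al)/8$. There are two edges at each vertex. By \eqref{var} and \eqref{loc}, $\dot{\mathcal I}_h$ converges boundedly to
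\[-\sum_j\frac{\dot\al_j\,\mathfrak g(\al_j)}{4\al_j}=\frac d{d\epsilon}\sum_j\ff(\al_j).\]
Integration in $\epsilon$ completes the proof.
\end{proof}

In the next statement we regard a triangle as a quadrilateral with one angle $\pi$.

\begin{cor}\label{major}
Let two quadrilaterals be isospectral.
\begin{enumerate}
\item[(a)] If they have two angles in common, then they have the same four angles, up to order.
\item[(b)] Suppose that they have one angle in common. Among the remaining angles, the same quadrilateral cannot have both a strictly larger maximum and a weakly smaller minimum.
\end{enumerate}
\end{cor}

\begin{proof}
The angle sums agree. If either assertion failed, one list of angles would strictly majorize the other. This contradicts Theorem~\ref{anglesum}, since $\ff$ is strictly convex.
\end{proof}

\section{Triangles and quadrilaterals}\label{s:quad}

Suppose that the largest angle $a$ of a polygon is obtuse. Write $\mu=\pi/a$, $c=\cos(\pi\mu/2)\in(-1,0)$ and $s=\sin(\pi\mu/2)>0$. Let $J$ index the vertices with angle $a$, and set
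\[w_{jk}=\frac{K_{jk}}{\sum_{l\in J}K_{ll}},\qquad T=\sum_{j,k\in J}w_{jk}T_{jk}.\]
By Corollary~\ref{inv}, $T$ is a spectral invariant. The $w_{jj}$ are positive with sum one, and $w_{jk}<0$ for $j\ne k$.

\subsection{A unique largest angle}
Suppose that $J=\{0\}$, and put $S=\prod_{j\ne0}s_j$. Define $N_0,N_L,N_R,N_2$ by
\[\begin{pmatrix}N_0&N_R\\N_L&N_2\end{pmatrix}=\begin{pmatrix}1&0\\0&x^{\ell_1}\end{pmatrix}\begin{pmatrix}1&c_1\\c_1&1\end{pmatrix}\begin{pmatrix}1&0\\0&x^{\ell_2}\end{pmatrix}\cdots\begin{pmatrix}1&c_{n-1}\\c_{n-1}&1\end{pmatrix}\begin{pmatrix}1&0\\0&x^{\ell_n}\end{pmatrix},\]
and let $N_1=N_L+N_R$. Then $N_0(x)=xN_2(1/x)$ and $N_LN_R=N_0N_2-S^2x$.

As a function of $\mathsf r=\mathsf r_0$ and $\mathsf t=\mathsf t_0$, the determinant \eqref{det} is $N_0+i\mathsf rN_1+(\mathsf t^2-\mathsf r^2)N_2-2\mathsf tSy$. Moreover, $T=T_{00}=-(\pa_{\mathsf r}+\pa_{\mathsf t})\log\det(1-\mathsf S\mathsf U)$. Therefore
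\begin{equation}\label{ET}
E=N_0+cN_1+N_2-2sSy,\qquad ET=2(Sy-sN_2)-i(N_1+2cN_2).
\end{equation}

Call a vertex \emph{visible} if it is not odd and can be reached from $v_0$ along the boundary without passing through an even vertex. The vertex $v_0$ is visible.

\begin{lemma}\label{visible}
Let $\Om,\Om'$ be isospectral polygons, each with a unique largest angle, which is obtuse. Suppose that $S=S'$ or that both have at most four vertices. Then $N_0=N_0'$. After reflecting $\Om'$ if necessary, the visible vertices have the same positions, measured by arclength from $v_0$, and the same values $c_j$.
\end{lemma}

\begin{proof}
By \eqref{ET}, there is a real $\lambda$ with
\[S'=S+s\lambda,\qquad N_0'=N_0+\lambda x^{1/2},\qquad N_1'=N_1-2c\lambda x^{1/2}.\]
If $\lambda=0$, the sum and product of $N_L$ and $N_R$ agree for the two polygons. After a reflection, $N_L=N_L'$ and $N_R=N_R'$.

Suppose that the first non-odd vertex after $v_0$ is $v_j$, at distance $t$. Then
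\[N_L/N_0=x^t(c_j+\varrho)/(1+c_j\varrho),\]
where $\varrho$ is the analogous ratio starting from $v_j$ and contains only positive powers. This determines $t$ and $c_j$, and also $\varrho$ if $v_j$ is not even. Iterating, and doing the same with $N_R$, recovers the visible vertices.

It remains to exclude $\lambda\ne0$ when there are at most four vertices. For a triangle, $N_0$ and $N_1$ have no $x^{1/2}$ term. For a quadrilateral, with $[t]=x^t+x^{1-t}$,
\begin{equation}\label{N}
\begin{aligned}
N_0&=1+c_2(c_1x^{\ell_2}+c_3x^{\ell_3})+c_1c_3x^{\ell_2+\ell_3},\\
N_1&=c_1[\ell_1]+c_3[\ell_4]+c_2[\ell_1+\ell_2]+c_1c_2c_3[\ell_1+\ell_3].
\end{aligned}
\end{equation}
If both had an $x^{1/2}$ term, the quadrilateral would be a parallelogram or a kite with $\al_0=\al_2$, which is excluded. So if $\lambda\ne0$, we may assume that $N_0$ and $N_1'$ have such a term, while $N_0'$ and $N_1$ do not. Then
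\[c_1c_3c_2'\ne0,\qquad \ell_1+\ell_4=\ell_2+\ell_3=\tfrac12,\qquad N_0'=1+c_2(c_1x^{\ell_2}+c_3x^{\ell_3}).\]
The lowest power in $N_1$ is $x^{\min(\ell_1,\ell_4)}$, unless $\ell_1=\ell_4=\frac14$ and $c_1=-c_3$. There are three cases.

If $c_1'c_3'\ne0$, counting terms in $N_0'$ forces $\ell_2'=\ell_3'$. The $x^{1/2}$ term of $N_1'$ gives $\ell_1'=\ell_4'=\frac12-\ell_2'$, so $\Om'$ is a kite and $c_1'=c_3'$. Thus $\{\ell_2,\ell_3\}=\{\ell_2',2\ell_2'\}=\{\frac16,\frac13\}$, and $N_1'$ begins with $x^{1/3}$. But the lowest exponent in $N_1$ is at most $\frac14$ or at least $\frac5{12}$.

If exactly one of $c_1',c_3'$ vanishes, say $c_3'$, then $N_0'-1$ is a single term. Hence $\ell_2=\ell_3=\ell_2'=\frac14$, and $\ell_1'=\frac12-\ell_2'=\frac14$. So $N_1'$ begins with $x^{1/4}$. Since $\Om$ is not a rhombus, $N_1$ begins with a lower power.

If $c_1'=c_3'=0$, then $N_1'=2c_2'x^{1/2}$. This forces $c_1=-c_3$, so $\lambda=c_1^2$ and $c_2'=-c\lambda>0$. But $\al_2'>\pi/3$, since two angles of $\Om'$ are odd. Each case gives a contradiction.
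\end{proof}

The next lemma will separate quadrilaterals that have the same series $T$.

\begin{lemma}\label{cross}
Let $\Om\ne\Om'$ be polygons with the same vertex $v_0$ and the same wedge there. If $K_{00}=K_{00}'$ and $H_{00}=H_{00}'$, then the difference of their radial functions about $v_0$ changes sign at least twice.
\end{lemma}

\begin{proof}
Let $u$ be the difference of the two functions $D_0^1$. It is bounded and harmonic on $\Om\cap\Om'$, and it is $O(r^{3\mu_0})$ at $v_0$. It vanishes on the sides of the wedge. On the rest of the boundary, it has the sign of the difference of the radial functions.

Suppose that this sign changes at most once. Map $\Om\cap\Om'$ conformally to a half-plane, sending $v_0$ to $0$ and the point of sign change, if there is one, to $\infty$. The boundary values $\varphi$ of $u$ vanish near $0$ and have constant sign on each half-line. Since $u$ vanishes to third order at $0$, the Poisson formula gives $\int\varphi(t)t^{-2}dt=\int\varphi(t)t^{-3}dt=0$. One of these integrands has constant sign. Hence $\varphi=0$ and $\Om=\Om'$.
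\end{proof}

\begin{prop}\label{unique}
Let $Q,Q'$ be isospectral polygons with at most four vertices, each with a unique largest angle, which is obtuse. Then they are congruent.
\end{prop}

\begin{proof}
Suppose not. Align the boundaries by Lemma~\ref{visible}. The polygons agree at $v_0$, and by Lemma~\ref{cauchy} they disagree at four or more points. So there cannot be four visible vertices. If only $v_0$ is visible, both polygons are triangles, and Corollary~\ref{major}(a) makes them congruent. Two cases remain.

\smallskip
\emph{Case 1: three visible vertices $v_0,u_1,u_2$.} Both polygons must be quadrilaterals. They disagree exactly at $u_1$, $u_2$ and their two fourth vertices. The signs of the disagreement at $u_1$ and $u_2$ are therefore opposite. In a quadrilateral whose fourth vertex is odd,
\begin{equation}\label{twothirds}
\al_{u_1}+\al_{u_2}>2\pi/3 .
\end{equation}

Suppose first that $u_1,u_2$ are both even. If the fourth vertex of one polygon is odd, \eqref{twothirds} puts its angles at $u_1,u_2$ in $\{\pi/2,\pi/4\}$. These are the largest even angles with their values of $c_j$, so the two signs would be equal. Hence the fourth vertex is $v_2$ in both polygons, and $u_1,u_2$ are $v_1,v_3$.

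The triangles $v_0v_1v_3$ are then congruent. By \eqref{N}, $N_0$ determines the unordered pair $\{\ell_2,\ell_3\}$; if its middle terms cancel, then $\ell_2=\ell_3$. So $Q'$ arises from $Q$ by flipping the triangle $v_1v_2v_3$ end for end. Then $\al_2=\al_2'$, and Corollary~\ref{major}(a) gives $\al_1'=\al_3$. This says that the triangle $v_0v_1v_3$ has equal angles at $v_1$ and $v_3$. Thus $Q'$ is a mirror image of $Q$, a contradiction.

Suppose now that at most one of $u_1,u_2$ is even. Then both fourth vertices are odd. Two distinct non-obtuse angles with the same value of $c_j$ have sum at most $2\pi/3$. By \eqref{twothirds}, the largest angle $b$ of either polygon at $u_1$ or $u_2$ is therefore obtuse. Say that $b=\al_{u_1}$ in $Q$. Then $\al_{u_1}'<b$ and $\al_{u_2}<\al_{u_2}'\le b$.

Apply Corollary~\ref{inv}(b) with $\kappa=\mu+\pi/b$. For $Q$, the series is a non-zero multiple of $T_{0u_1}$. The two direct walks from $v_0$ to $u_1$ have weights $\pm1$ and $\pm s_{u_2}$, which cannot cancel. So $T_{0u_1}\ne0$, and hence $\al_{u_2}'=b$. Then neither $u_1$ nor $u_2$ is even. Comparing lowest powers shows that they are equally far from $v_0$ along the boundary. Reflect $Q'$, thereby exchanging $u_1$ and $u_2$. The polygons now disagree at three points at most, a contradiction.

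\smallskip
\emph{Case 2: two visible vertices $v_0,u$.} All other vertices are odd, and at least one polygon is a quadrilateral. In a quadrilateral, $\al_u>\pi/3$. Orient the boundaries so that $u$ has position $d\le\frac12$.

We first show that $\al_u=\al_u'$. Suppose not, and suppose that one polygon, say $Q'$, is a quadrilateral with $\al_u'\le\pi/2$. Its odd angles are then $\pi/3,\pi/3$ or $\pi/3,\pi/5$, and $a\ge5\pi/6$. Either $Q$ is a triangle, or $\al_u$ is obtuse and the odd angles of $Q$ have a smaller sum than those of $Q'$. In both cases $Q$ has an angle at most $\pi/5$, and Corollary~\ref{major}(b) is violated.

So every quadrilateral among $Q,Q'$ is obtuse at $u$. The two obtuse angles would be equal, so one polygon is a triangle, and $d<\frac12$. The quadrilateral then has $T_{0u}\ne0$, at an exponent $\kappa$ that the triangle lacks. This contradicts Corollary~\ref{inv}(b).

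Thus $\al_u=\al_u'$. By Corollary~\ref{major}(a), both polygons are quadrilaterals with the same two odd angles. By Lemma~\ref{cauchy}, the positions of the odd vertices interlace, say $t_1<t_1'<t_2<t_2'$.

If $d=\frac12$, each half of the boundary contains one odd vertex of each polygon. After a reflection and a relabeling, we may assume that the odd angles in corresponding halves agree. Write $\beta=\pi-\al$ for exterior angles, with $\beta_1,\beta_2$ belonging to the odd vertices. Since both boundaries close up,
\[(t_1'-t_1)(e^{i\beta_1}-1)+(t_2'-t_2)\,e^{i(\beta_1+\beta_u)}(e^{i\beta_2}-1)=0 .\]
Taking arguments gives $\beta_u+(\beta_1+\beta_2)/2=\pi$, that is, $\al_u=a$. This is a contradiction.

Now let $d<\frac12$. Odd vertices contribute only a sign to each arc between $v_0$ and $u$, and the product of these two signs is the same for $Q$ and $Q'$. Hence $T_{uu}$ and $\widetilde T_{00}$ agree for the two polygons, and $T_{0u}$ agrees up to sign. Since $\gamma^+=0$ at odd vertices, the quadratic form in Corollary~\ref{inv}(c) is
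\[-4\pi\gamma_0^+\gamma_0^-H_{00}\,p_0q_0+A\,p_0p_u+B\,p_u^2\]
for some constants $A,B$. Only the last term contributes to $y^0$, and only the middle term contributes to $y^d$. So the series of these two terms agree for $Q$ and $Q'$. Since $\widetilde T_{00}=-ic_uy^{2d}+\cdots\ne0$, we obtain $H_{00}=H_{00}'$. Also $K_{00}=K_{00}'$ by Corollary~\ref{inv}(b).

Place $Q$ and $Q'$ in the same wedge. Let $\mathcal G$ be the gauge function of $Q$ about $v_0$ minus that of $Q'$. It is piecewise linear, with a convex kink on the ray through $v_2$ and a concave kink on the ray through $v_2'$. By Lemma~\ref{cross}, it changes sign at least twice.

If $d<t_1$, then $\mathcal G$ vanishes up to its first kink, and it changes sign at most once. So $t_1<d<t_2$. Then $\ell_1<\ell_1'$ and $\ell_4>\ell_4'$. Hence $\mathcal G$ has opposite signs on the two sides of the wedge, and it changes sign exactly three times. Its first kink is then the convex one, and the crossing points are
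\[X_1=\ell_2\cap\ell_2',\qquad X_2=\ell_3\cap\ell_2',\qquad X_3=\ell_3\cap\ell_3' .\]
The first crossing requires $\al_1'<\al_1\le\pi/3$. So $v_1'$ is odd, and $v_2$ and $v_2'$ both have position $d$.

The boundary arc from $v_0$ to $X_1$ is shorter in $Q$ than in $Q'$, and the arc from $X_3$ to $v_0$ is longer. Therefore $|X_1v_2|>|X_1v_2'|$ and $|X_3v_2'|>|X_3v_2|$. But the segments $X_1v_2'$ and $X_3v_2$ cross at $X_2$. The triangle inequality gives
\[|X_1v_2'|+|X_3v_2|\ge|X_1v_2|+|X_3v_2'|,\]
a contradiction.
\end{proof}

\subsection{A repeated largest angle}
Let $Q$ be a quadrilateral with $a$ obtuse and $|J|\ge2$. Let $d\le\frac12$ be the length of a shortest boundary arc joining two vertices of $J$. We call $Q$ \emph{opposite} if $(\al_0,\al_1,\al_2,\al_3)=(a,b,a,b^*)$ with $a>b\ge b^*$; we then label it so that $\ell_1\le\ell_2$. Otherwise we call $Q$ \emph{adjacent}.

\begin{lemma}\label{geometry}
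Any two consecutive edges of $Q$ have total length at least $d$. Moreover:
\begin{enumerate}
\item[(a)] If $Q$ is opposite, then $\ell_3\ge\ell_1$ and $\ell_4\ge\ell_2$, with either equality only if $b=b^*$. Also $d=\ell_1+\ell_2$ and $d/(1-d)=\sin(b^*/2)/\sin(b/2)$.
\item[(b)] If $Q$ is adjacent, then $d$ is the length of an edge joining two vertices of $J$. If its angles are $a,a,b,b^*$ with $a>b\ge b^*$, then $d/(1-d)<\sin(b^*/2)/\sin(b/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The diagonal $v_1v_3$ cuts $Q$ into two triangles with the same circumradius $R$. The angles opposite $\ell_1$ and $\ell_2$ in these triangles have sum $b^*$. Those opposite $\ell_3$ and $\ell_4$ exceed them, respectively, by $(b-b^*)/2$. All four are acute, and each edge is $2R$ times the sine of its opposite angle. The assertions follow, including the one about consecutive edges.

(b) Both diagonals are longer than an edge with two obtuse endpoints. This proves the assertions about $d$ and about consecutive edges. Let $\ell$ be the edge joining the angles $a$ and $b$. Projecting the boundary onto the bisector of the exterior angle at $b^*$, turned through a right angle if necessary so that the two edges at $b^*$ have equal components, gives
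\[d\sin(b/2)+\ell\sin(b+b^*/2)=(1-d-\ell)\sin(b^*/2).\]
Since $b+b^*<\pi$, the inequality follows.
\end{proof}

By Lemma~\ref{geometry}, a closed walk of length at most $d$ stays on one edge. For an edge $e$ at $v_j$, let $c_e$ be the value of $c_l$ at its other endpoint. Modulo powers higher than $y^d$,
\begin{equation}\label{Trep}
T\equiv\mathcal Wy^d-i\sum_{j\in J}w_{jj}\sum_{e\ni v_j}\frac{c_ex^{\ell_e}}{1+cc_ex^{\ell_e}} .
\end{equation}
If $Q$ is adjacent, then $\mathcal W<0$. If $Q$ is opposite, then $\mathcal W=2w_{02}s_1$ for $b>b^*$, and $\mathcal W=4w_{02}s_1$ for $b=b^*$. So $\mathcal W=0$ exactly when $Q$ is opposite and $b$ is even.

\begin{prop}\label{repeated}
Two isospectral quadrilaterals, each with a repeated obtuse largest angle, are congruent.
\end{prop}

\begin{proof}
They have the same angles, by Corollary~\ref{major}(a). By Lemma~\ref{geometry} and the lowest power in $\Re T$, they are both adjacent or both opposite.

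A quadrilateral is determined by its labeled angles, its perimeter and one labeled edge. Indeed, two quadrilaterals sharing the angles and that edge can be nested. In the adjacent case, $\Re T$ gives the edge length $d$. In the opposite case with $b$ even, $E-1$ begins with $x^{\ell_1}$, which gives $\ell_1$.

In the remaining case, $\mathcal W$ gives $w_{02}$. Put $\beta_j=1-\al_j/\pi$. The quadrilateral is the image of the upper half-plane under a map with derivative a multiple of
\[z^{-\beta_2}(z-e^{\beta_3\tau})^{-\beta_1}(z+e^{-\beta_1\tau})^{-\beta_3},\qquad\tau\in\mathbb R,\]
where $\infty$ corresponds to $v_0$. The substitution $z\mapsto1/\bar z$ shows that $\tau$ and $-\tau$ give mirror images. We have $D_0^1=A\Im z$ for some $A>0$. Expanding the map at $\infty$ and at $0$ gives
\[K_{02}=A^2,\qquad K_{00}=-A^2V(\tau),\qquad K_{22}=-A^2V(-\tau),\qquad V=\frac{\sum_j\beta_j(z_j-z_*)^2}{2(2+a/\pi)} .\]
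Here the $z_j$ are the three finite prevertices, and $z_*$ is their mean with weights $\beta_j$. The function $V$ is a positive combination of the $(z_j-z_k)^2$, and hence of exponentials in $\tau$. Thus $-1/w_{02}=V(\tau)+V(-\tau)$ is even and strictly convex, and it determines $|\tau|$.
\end{proof}

\subsection{The multiplicity of the largest angle}

\begin{prop}\label{mixed}
Let $Q,Q'$ have at most four vertices. Suppose that the largest angle is obtuse, occurs once in $Q$, and is repeated in $Q'$. Then $Q$ and $Q'$ are not isospectral.
\end{prop}

\begin{proof}
Suppose that they are. We first show that $Q$ is of one of the following types:
\begin{enumerate}
\item[(T)] a triangle;
\item[(O)] a quadrilateral with $\al_1,\al_3$ odd;
\item[(E)] a quadrilateral with $\al_1,\al_3$ even and $\al_2$ obtuse.
\end{enumerate}

Let $Q$ be a quadrilateral with second largest angle $b_0$, and let $Q'$ have angles $a,a,b,b^*$ with $b\ge b^*$. If $b_0\le\pi/2$, every angle of $Q$ is at least $\pi-a\ge b^*$. If $b\ge b_0$, every angle of $Q$ again exceeds $b^*$. Both possibilities violate Corollary~\ref{major}(b). So $b_0$ is obtuse and $b<b_0$. Corollary~\ref{inv}(b), with $\kappa=\mu+\pi/b_0$, now gives $\sum_{\al_k=b_0}K_{0k}T_{0k}=0$.

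If a neighbor of $v_0$ had angle $b_0$, the edge to it would be shorter than the diagonal $v_0v_2$. The lowest term of the sum would then come from single edges and be positive. Hence $b_0$ occurs only at $v_2$, and $T_{02}=0$.

Considering the two direct walks, we see that either $s_1=s_3=0$, or $\ell_1+\ell_2=\frac12$ and $s_1=-s_3\ne0$. The first alternative is (E). In the second, suppose that $c_1\ne0$. The shortest walks with a reflection have length $\frac12+2\min\ell_j$, and they can cancel only if both arcs from $v_0$ to $v_2$ contain a shortest edge. Then $Q$ is a kite or a parallelogram with $\al_1=\al_3$, which contradicts $s_1=-s_3\ne0$. So (O) holds.

In types (T) and (O), \eqref{ET} shows that $\Re T$ contains no power below $y^1$. In type (E), $S=0$ and
\begin{equation}\label{typeE}
N_1=(c_1x^{\ell_1}+c_3x^{\ell_4})N_0,\qquad N_2=c_1c_3x^{\ell_1+\ell_4}N_0 .
\end{equation}
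We compare this with \eqref{Trep} for $Q'$.

\smallskip
\emph{Case 1: $\mathcal W\ne0$.} Then $\Re T$ begins with $y^d$. So $Q$ has type (E), and $d=2(\ell_1+\ell_4)$. Below $y^d$, the series of $Q$ is
\begin{equation}\label{low}
-\frac{ic_1x^{\ell_1}}{1+cc_1x^{\ell_1}}-\frac{ic_3x^{\ell_4}}{1+cc_3x^{\ell_4}} .
\end{equation}
Assume that $\ell_1\le\ell_4$. Unless $\ell_1=\ell_4$ and $c_1=-c_3$, its first coefficient has modulus $1$ or $2$.

In $Q'$, each vertex has at most one edge shorter than $d/2$. So every coefficient of \eqref{Trep} below $y^d$ has modulus at most one. Equality at $x^{\ell_1}$ forces each vertex of $J$ to have an edge with $\ell_e=\ell_1$ and $c_e=c_1$. Then \eqref{Trep} reduces below $y^d$ to the first summand of \eqref{low}, which is impossible because $2\ell_4<d$.

Hence $\ell_1=\ell_4=d/4$ and $c_1=-c_3$. Then $\ell_2,\ell_3>\frac12-\frac d2\ge\frac d2$, and \eqref{ET} and \eqref{typeE} give
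\[E=1-y^d+\cdots,\qquad T=2(s+ic)y^d+\cdots .\]
So $\mathcal W=2s>0$, and $Q'$ is opposite. If $b$ were odd, only the edge $\ell_3'$ could contribute to the coefficient of $y^d$ in $E$, and that coefficient would have modulus less than one. So $b$ is not odd, and $E-1$ begins with $x^{\ell_1'}$. Thus $\ell_1'=\ell_2'=d/2$, and $w_{00}=w_{22}=\frac12$ by symmetry.

Let $\Sigma$ be the sum of the $c_e$ over the edges of $Q'$ of length $d/2$. The coefficients of $y^d$ in $E$ and $\Im T$ give $c\Sigma=-1$ and $\Sigma=-4c$. Hence $c=-\frac12$, so $a=3\pi/4$, and $\Sigma=2$. Since $b$ is not even, all four edges contribute to $\Sigma$. But then $Q'$ is a rhombus with $b=\pi/4$, which is even. This is a contradiction.

\smallskip
\emph{Case 2: $\mathcal W=0$.} Now $Q'$ is opposite and $c_1'=\pm1$. Let $k$ be the number of its edges of the least length $\ell=\ell_1'\le\frac14$. By Lemma~\ref{geometry}(a), $k\in\{1,2,4\}$ and
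\[E=1+kcc_1'x^\ell+\cdots,\qquad T=-iwc_1'x^\ell+\cdots .\]
Here $w=w_{00}\in(0,1)$ if $k=1$. Otherwise $Q'$ is a kite or a parallelogram, and $w=k/2$ by symmetry. Applying \eqref{ET} to $Q$ gives
\[N_1=wc_1'x^\ell+\cdots,\qquad N_0=1+(k-w)cc_1'x^\ell+\cdots .\]

In type (O), $N_0=1$. In type (T), $N_0=1+c_1c_2x^{\ell_2}$ with $\ell_2>\frac13$. Both are impossible. In type (E), \eqref{typeE} gives $w=1$ or $2$. If $w=1$, the first coefficient of $N_0-1$ has modulus $|c|$. By \eqref{N}, however, this modulus is at least $|c_2|>|c|$. If $w=2$, then $\ell_1=\ell_4=\ell=\frac14$. Since $N_0-1$ begins with $x^{1/4}$, also $\ell_2=\ell_3=\frac14$. So $Q$ is a rhombus, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If one polygon has an obtuse angle, the largest angles agree by Corollary~\ref{inv}(a). Propositions~\ref{unique}, \ref{repeated} and~\ref{mixed} then give the result.

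Otherwise, each polygon is a non-obtuse triangle or a rectangle. The characteristic polynomial determines a non-obtuse triangle among non-obtuse triangles \cite[Theorem 3.5]{DG2}. It determines a rectangle among triangles and convex quadrilaterals \cite[Theorem 4.1]{DG2}.
\end{proof}

\section{Regular polygons and higher $n$-gons}\label{s:higher}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $\Om'$ be isospectral to the given polygon $\Om$.

(a) If $n\le4$, Corollary~\ref{inv}(a) shows that $\Om'$ has no obtuse angle. It therefore has at most four vertices, and Theorem~\ref{main} applies.

If $n\ge5$, every angle of $\Om'$ is at most the angle $a$ of $\Om$. The ratio $\ff(\al)/(\pi-\al)$ is strictly decreasing, so
\[\sum_j\ff(\al_j')\ge2\pi\,\frac{\ff(a)}{\pi-a}=n\,\ff(a),\]
with equality only if every $\al_j'$ equals $a$. By Theorem~\ref{anglesum}, $\Om'$ is an equiangular $n$-gon. As observed in \cite[Example 5.2]{DG2}, the characteristic polynomial then gives the shortest edge, because $E-1$ begins with $x^{\min\ell_j'}$. This edge has length $1/n$, so $\Om'$ is regular.

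(b) The $n-1$ largest angles of $\Om$ satisfy $2\mu_j\le3<2\mu+1$. By Corollary~\ref{inv}(b) and \eqref{signs}, each of them occurs in $\Om'$. The remaining exterior angles of $\Om'$ add up to the remaining exterior angle of $\Om$. The function $\beta\mapsto\ff(\pi-\beta)$ is strictly superadditive, so by Theorem~\ref{anglesum} only one angle remains. The two polygons therefore have the same angles, and $S=S'$.

There is at most one even vertex, so all non-odd vertices are visible. An obtuse angle is determined by its value $c_j$. By Lemma~\ref{visible}, the polygons can disagree only where one of them has its smallest angle. Lemma~\ref{cauchy} shows that they are congruent.
\end{proof}

With more vertices, the contributions of equal angles to $T$ can overlap in many more ways, and we have not been able to separate them. We nevertheless expect the following.

\begin{conj}\label{conj}
Any two Steklov isospectral convex polygons are congruent.
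\end{conj}

\begin{thebibliography}{99}
\bibitem{AR} C. Aldana and J. Rowlett, \emph{A Polyakov formula for sectors}, J. Geom. Anal. 28 (2018).
\bibitem{Al} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.
\bibitem{CZ} Z. Cheng and Y. Zhang, \emph{The polygonal Weinstock inequality and quantitative stability}, arXiv:2611.32028.
\bibitem{DG1} E. Dryden, C. Gordon, J. Moreno, J. Rowlett and C. Villegas-Blas, \emph{The Steklov spectrum of convex polygonal domains I: spectral finiteness}, arXiv:2408.01529.
\bibitem{DG2} E. Dryden, C. Gordon, J. Moreno, J. Rowlett and C. Villegas-Blas, \emph{The Steklov spectrum of convex polygonal domains II: investigating spectral determination}, arXiv preprint, April 2026.
\bibitem{Du} C. Durso, \emph{On the inverse spectral problem for polygonal domains}, Ph.D. thesis, MIT, 1988.
\bibitem{Eh} U. T. Ehrenmark, \emph{Oblique wave incidence on a plane beach: the classical problem revisited}, J. Fluid Mech. 368 (1998), 291--319.
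\bibitem{GMW} J. Galkowski, M. Malagutti and R. P. T. Wang, \emph{Scattering for the Dirichlet-to-Neumann map and the Steklov spectrum}, arXiv:2610.34588.
\bibitem{GW} J. Galkowski and R. P. T. Wang, \emph{Lower bounds on Steklov eigenfunctions for a class of curvilinear polygons}, arXiv:2610.31387.
\bibitem{GM} D. Grieser and S. Maronna, \emph{Hearing the shape of a triangle}, Notices Amer. Math. Soc. 60 (2013).
\bibitem{HST} T. Hu, J. Shi and Q. Tang, \emph{Strictly convex Steklov-isospectral plane domains}, arXiv:2608.10557.
\bibitem{JK} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981).
\bibitem{KS} T. Kottos and U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics 274 (1999).
\bibitem{KLPPS} S. Krymski, M. Levitin, L. Parnovski, I. Polterovich and D. A. Sher, \emph{Inverse Steklov spectral problem for curvilinear polygons}, Int. Math. Res. Not. (2021); arXiv:2004.03881.
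\bibitem{LPPS} M. Levitin, L. Parnovski, I. Polterovich and D. A. Sher, \emph{Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for curvilinear polygons}, Proc. Lond. Math. Soc. 125 (2022); arXiv:1908.06455.
\bibitem{Pe} A. S. Peters, \emph{The effect of a floating mat on water waves}, Comm. Pure Appl. Math. 3 (1950).
\end{thebibliography}

\end{document}
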